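\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\uu}{\mathbf u}
\newcommand{\zz}{\mathbf z}
\newcommand{\one}{\mathbf1}
\title{Inertia and Order of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ghorbani (2026) determined the maximum order of a reduced graph of given rank, confirming a conjecture of Akbari, Cameron and Khosrovshahi. We refine this theorem by counting positive and negative eigenvalues separately. For all $1\le p\le q$, the maximum order of a reduced graph with at most $p$ positive and at most $q$ negative eigenvalues is $\Theta((q-p+1)2^p)$, with absolute constants. For all but finitely many values of $q-p$, and for every $p$, the maximum is exactly $(q-p+4)2^{p-1}-2$, and we determine the extremal graphs. The exact formula also holds whenever $q-p\le7$ or $p\le2$. Its cases $q-p=0$ and $q-p=1$ are the known values for even and odd rank. We obtain a corresponding bound for the matrix $A+I$. The proofs rest on a study of isotropic vectors in the row space of a shifted Seidel matrix.
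\end{abstract}

\section{Introduction}

We consider finite simple graphs. The eigenvalues and the rank of a graph $G$ are those of its adjacency matrix $A(G)$. If the rows of $A(G)$ are nonzero and pairwise different, then $G$ is \emph{reduced}. We write $\widehat G$ for $G$ together with a new isolated vertex, and $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector.

Two known operations \cite{KL,ACK} turn a reduced graph $F$ of order $n$ into a reduced graph of order $2n+2$ with one more positive and one more negative eigenvalue. With $A=A(F)$ and $\widehat A=A(\widehat F)$, Constructions (a) and (c) are given by
\[
A(F^{\rm a})=\begin{pmatrix}A&A&0&0\\A&A&\one&0\\0&\one^\top&0&1\\0&0&1&0\end{pmatrix},
\qquad
A(F^{\rm c})=\begin{pmatrix}\widehat A&J-\widehat A\\J-\widehat A&\widehat A\end{pmatrix}.
\]
Put $m(r)=2^{r/2+1}-2$ for even $r$ and $m(r)=5\cdot2^{(r-3)/2}-2$ for odd $r$. Kotlov and Lov\'asz \cite{KL} bounded the order of a reduced graph of rank $r$ by $O(m(r))$, and Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{GMT} by $8m(r)+14$. The exact answer was conjectured by Akbari, Cameron and Khosrovshahi \cite{ACK} and has recently been established.

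\begin{theorem}[Ghorbani \cite{G}]\label{thm:rank}
A reduced graph of rank $r\ge2$ has at most $m(r)$ vertices. The graphs attaining the bound are those built from $K_2$ or $K_3$ by Constructions {\rm(a)} and {\rm(c)}.
\end{theorem}

We sharpen this bound by taking the signs of the eigenvalues into account. Say that a graph has \emph{type} $(p,q)$ if it has at most $p$ positive and at most $q$ negative eigenvalues. For $1\le p\le q$, applying the constructions $p-1$ times to $K_{q-p+2}$ gives reduced graphs with exactly $p$ positive and $q$ negative eigenvalues, and of order
\[
m(p,q)=(q-p+4)\,2^{p-1}-2.
\]
Note that $m(r)=m(\lfloor r/2\rfloor,\lceil r/2\rceil)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every reduced graph $G$ of order $n$ and type $(p,q)$, where $1\le p\le q$.
\begin{enumerate}
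\item $n\le\max\{q-p+4,\,C\}\,2^{p-1}-2$.
\item $n\le m(p,q)$, provided that
\begin{equation}\label{eq:range}
q-p\ge C\quad\text{or}\quad q-p\le7\quad\text{or}\quad p\le2.
\end{equation}
\item Suppose that \eqref{eq:range} holds and $q-p\notin\{7,8\}$. Then $n=m(p,q)$ if and only if $G$ arises from $K_{q-p+2}$ by $p-1$ applications of Constructions {\rm(a)} and {\rm(c)}. These graphs form exactly $p$ isomorphism classes.
\end{enumerate}
\end{theorem}

Thus, among reduced graphs of rank $r$ whose negative eigenvalues outnumber the positive ones by $\sigma\ge0$, the maximum order is $\Theta((\sigma+1)2^{-\sigma/2}m(r))$. This improves Theorem~\ref{thm:rank} by a factor exponential in $\sigma$. The two values excluded in (iii) are true exceptions: Section~\ref{sec:sporadic} gives further extremal graphs of types $(2,9)$ and $(2,10)$.

A graph $G$ is \emph{coreduced} when no two rows of $A(G)+I$ coincide. Ghorbani \cite{G} also showed that such a graph has at most $m(r)$ vertices if $\rank(A(G)+I)=r\ge2$. This bound admits a similar refinement.

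\begin{theorem}\label{thm:corank}
Let $2\le p\le q$ satisfy \eqref{eq:range}, with $q-p\notin\{7,8\}$. The maximum order of a coreduced graph $G$ for which $A(G)+I$ has at most $q+1$ positive and at most $p-1$ negative eigenvalues is $m(p,q)$.
\end{theorem}

We do not obtain the exact maximum in Theorem~\ref{thm:main} when $p\ge3$ and $8\le q-p<C$, and our constant $C$, although effective, is very large. We expect the formula to persist.

\begin{conjecture}\label{conj}
For all $1\le p\le q$, a reduced graph of type $(p,q)$ has at most $m(p,q)$ vertices.
\end{conjecture}

Our proof makes this a finite problem: if Conjecture~\ref{conj} fails, then it fails for some $p<C$ and $q<2C$.

\subsection{Motivation and related work}

The two inertia indices affect the order in different ways. Torga\v sev \cite{Tor} showed that only finitely many reduced graphs have $q$ negative eigenvalues, and Basso \cite{Basso} gave a quantitative version. Mohammadian \cite{Moh} conjectured the bound $2^{q+1}-2=m(q,q)$, with no restriction on the number of positive eigenvalues. We do not treat that problem here; see \cite{AEKPT,EKPS} for related recent work.

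In contrast, complete graphs show that the order is not bounded in terms of $p$ alone. Smith \cite{Smith} described the graphs with one positive eigenvalue, which gives the case $p=1$ of Theorem~\ref{thm:main}. Duan, Huang, Huang, Stani\'c and Wang \cite{Duan} obtained a recursive, computer-assisted description of the graphs with two positive eigenvalues. We do not use their description. For fixed $p$, the bound of Theorem~\ref{thm:rank} is exponential in $q$, whereas Theorem~\ref{thm:main} shows that the maximum order is eventually a linear function of $q$ with slope $2^{p-1}$.

The induction by deleting the positions where two close rows differ goes back to \cite{KL}. We use the Seidel matrix form of it developed in \cite{G}, together with the construction $\Phi$ and the binary space introduced there. Passing from a small trace norm or a small rank to a large homogeneous submatrix is a familiar theme in work on the log-rank conjecture; see Lovett \cite{Lovett} and Balla, Hambardzumyan and Tomon \cite{BHT}. We prove the form that we need directly.

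\subsection{A Seidel matrix formulation}

We follow the terminology of \cite{G}. A \emph{shifted Seidel matrix} is a matrix $U(G)=J-2A(G)$. It is \emph{reduced} if no two of its rows agree up to sign. \emph{Switching} means multiplying some rows and the corresponding columns by $-1$. Matrices related by switching and a simultaneous permutation of rows and columns are \emph{switching equivalent}.

For any index $i$, we can switch $U$ so that row $i$ becomes $\one^\top$. This is called \emph{normalizing} at $i$. The result is $U(\widehat G)$ for a graph $G$, which we call the \emph{graph of $U$ at $i$}. The matrix $U$ is reduced exactly when $G$ is. Taking the Schur complement at $i$ shows that $U$ is congruent to $(1)\oplus(-2A(G))$. Accordingly, we say that $U$ has \emph{type} $(p,q)$ if it has at most $p$ negative and at most $q+1$ positive eigenvalues. Put
\[
\Phi(P)=\begin{pmatrix}P&P&\one\\P&P&-\one\\\one^\top&-\one^\top&1\end{pmatrix},
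\qquad E_{1,q}=2I_{q+2}-J_{q+2},\qquad E_{p,q}=\Phi(E_{p-1,q-1}).
\]

\begin{theorem}\label{thm:seidel}
There is an absolute constant $C$ such that the following hold for every reduced shifted Seidel matrix $U$ of order $N$ and type $(p,q)$, where $1\le p\le q$.
\begin{enumerate}
\item $N\le\max\{q-p+4,\,C\}\,2^{p-1}-1$.
\item If \eqref{eq:range} holds, then $N\le m(p,q)+1$.
\item If \eqref{eq:range} holds and $q-p\notin\{7,8\}$, then $N=m(p,q)+1$ if and only if $U$ is switching equivalent to $E_{p,q}$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 3]{G}, a reduced shifted Seidel matrix of rank $r+1\ge3$ has order at most $m(r)+1$, with equality only in the switching class of $E_{\lfloor r/2\rfloor,\lceil r/2\rceil}$. This gives Theorem~\ref{thm:seidel} for $q-p\le1$, and we use it as an ingredient.

\paragraph{Outline.}
The row space of $U$ carries a natural indefinite form. We call a reduced matrix $U$ \emph{spread} if every nonzero isotropic vector of this form has at least $(N-1)/2$ nonzero coordinates. In \cite{G}, this kind of obstruction is excluded by counting in a binary space of dimension close to $p+q$. Such a count is useless when $q$ is much larger than $p$, and Section~\ref{sec:spread} supplies replacements. We show that a spread matrix has order at most $(q+2)2^{o(p)}$ (Lemma~\ref{lem:large}) and at most $\frac54\rank U+O_p(1)$ (Lemma~\ref{lem:fixed}). Lemmas~\ref{lem:two} and~\ref{lem:fourier} deal with $p=2$ and with $q-p\le7$. In Section~\ref{sec:extremal} we show that a matrix which is not spread obeys the doubling recurrence of $\Phi$, and we deduce Theorems~\ref{thm:seidel} and~\ref{thm:main}. Theorem~\ref{thm:corank} is proved in Section~\ref{sec:corank}.

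\section{Preliminaries}

From now on, $U=(u_{ij})$ is a shifted Seidel matrix of order $N$ with index set $Y$ and rows $\uu_i$. Its principal submatrix on $R\subseteq Y$ is $U[R]$. By interlacing, $U[R]$ inherits the type of $U$.

\subsection{Isotropic vectors and deletion}

On the row space $V\subseteq\mathbb R^Y$ of $U$, define
\[
\langle U\mathbf x,U\mathbf y\rangle=\mathbf x^\top U\mathbf y.
\]
This is a nondegenerate symmetric bilinear form with the same positive and negative indices as $U$. It satisfies $\langle\mathbf v,\uu_i\rangle=v_i$ for $\mathbf v\in V$. A vector $\zz\in V$ is \emph{isotropic} if $\langle\zz,\zz\rangle=0$, and a subspace is \emph{totally isotropic} if the form vanishes on it. The Euclidean product on $\mathbb R^Y$ is written $\mathbf v\cdot\mathbf w$, and all distances are Euclidean.

For $i\ne j$, the vector $\uu_i-u_{ij}\uu_j$ is isotropic, and its support is
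\[
D_{ij}=\{l\in Y:u_{ij}u_{il}u_{jl}=-1\}\subseteq Y\setminus\{i,j\}.
\]
Put $\delta_*(U)=\min_{i\ne j}|D_{ij}|$. Rows $i$ and $j$ of $U[R]$ agree up to sign exactly when $D_{ij}\cap R=\emptyset$. Hence $U[R]$ is reduced whenever $|Y\setminus R|<\delta_*(U)$.

\begin{lemma}\label{lem:basic}
Let $U$ have type $(p,q)$.
\begin{enumerate}
\item If a nonzero isotropic vector vanishes on $R$, then $U[R]$ has type $(p-1,q-1)$.
\item If $U[Q]=J$, then the vectors $\uu_i-\uu_j$ with $i,j\in Q$ span a totally isotropic subspace of dimension at most $\min\{p,q\}$.
\item A reduced graph that is not complete has at least two positive and at least two negative eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part} (i). If $\zz$ is the given vector, then $\uu_i\in\zz^\perp$ for $i\in R$. So $U[R]$ is a Gram matrix of vectors in $\zz^\perp/\mathbb R\zz$. Both indices of this space are one less than those of $V$.

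\textit{Part} (ii). The differences vanish on $Q$, so they are orthogonal to each other and to $\uu_i$ for $i\in Q$. Since $\langle\uu_i,\uu_i\rangle=1$, the space $\uu_i^\perp$ is nondegenerate, with indices at most $q$ and $p$.

\textit{Part} (iii). In $U(\widehat G)$, take for $Q$ the added vertex and two nonadjacent vertices of $G$. Three distinct $\pm1$ vectors are not collinear, so the subspace in (ii) has dimension two.
\end{proof}

By (iii), a reduced graph of type $(1,q)$ is complete and has at most $q+1$ vertices. This proves Theorem~\ref{thm:seidel} for $p=1$.

\subsection{The construction $\Phi$}

The next lemma collects facts from \cite[Sections 2.2 and 4.2]{G}, with the rank replaced by the inertia. Each index of $P$ has two \emph{copies} in $\Phi(P)$, and the remaining index is the \emph{last} one.

\begin{lemma}\label{lem:phi}
Let $P$ be a reduced shifted Seidel matrix of order at least three.
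\begin{enumerate}
\item $\Phi(P)$ is reduced and has one more positive and one more negative eigenvalue than $P$. Its switching class depends only on that of $P$.
\item In $\Phi(P)$, no set $D_{ij}$ consists of all indices other than $i$ and $j$.
\item Let $F$ be the graph of $P$ at $i$. The graph of $\Phi(P)$ at either copy of $i$ is $F^{\rm a}$, and its graph at the last index is $F^{\rm c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part} (i). The quadratic form of $\Phi(P)$ at $(\mathbf a,\mathbf b,c)$ is
\begin{equation}\label{eq:form}
(\mathbf a+\mathbf b)^\top P(\mathbf a+\mathbf b)+2ce+c^2,\qquad e=\one^\top(\mathbf a-\mathbf b),
\end{equation}
which gives the inertia. Copies of different indices are distinguished as in $P$. The two copies of one index differ only in the last column, and only the last row has opposite entries at two copies. So $\Phi(P)$ is reduced. Switching an index of $P$ amounts to switching and interchanging its two copies.

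\textit{Part} (ii). The two copies of an index give a set $D_{ij}$ of size one. If $i$ and $j$ are copies of different indices, the other copy of $i$ lies outside $D_{ij}$. If $j$ is last, take an index of $P$ of which $i$ is not a copy. Exactly one of its copies lies in $D_{ij}$.

\textit{Part} (iii). By the proof of (i), we may assume that $P=U(\widehat F)$. Then $\Phi(P)$ is normalized at the first copy of $i$, where its graph is $F^{\rm a}$. Switching the last index exchanges the roles of the first and second copies. Normalizing at the last index and deleting it gives $\left(\begin{smallmatrix}P&-P\\-P&P\end{smallmatrix}\right)=U(F^{\rm c})$.
\end{proof}

In particular, $E_{p,q}$ is reduced, of type $(p,q)$, rank $p+q+1$ and order $m(p,q)+1$.

\section{Bounding the order of spread matrices}\label{sec:spread}

Being spread is invariant under switching. We begin with three consequences of the definition.

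\begin{lemma}\label{lem:spread}
Let $U$ be spread of type $(p,q)$.
\begin{enumerate}
\item For $i\ne j$ we have $|D_{ij}|\ge(N-1)/2$, that is, $u_{ij}\,\uu_i\cdot\uu_j\le1$.
\item If $U[Q]=J$, then the rows $\uu_i$ with $i\in Q$ are affinely independent, and $|Q|\le p+1$.
\item Different unordered pairs $\{i,j\}$ have different sets $D_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part} (i). Apply the definition to $\uu_i-u_{ij}\uu_j$, and note that $u_{ij}\,\uu_i\cdot\uu_j=N-2|D_{ij}|$.

\textit{Part} (ii). An affine dependence gives a vector $\mathbf v$ that is a convex combination of each of two disjoint sets of these rows. By (i), $\mathbf v\cdot\mathbf v\le1$. This is impossible, since $\mathbf v$ equals one on $Q$ and $|Q|\ge2$. The bound on $|Q|$ follows from Lemma~\ref{lem:basic}(ii).

\textit{Part} (iii). Suppose that $D_{ij}=D_{kl}=D$ for different pairs, and normalize at $i$. None of $i,j,k,l$ lies in $D$, so $U[\{i,j,k,l\}]=J$. By (ii), $\zz=\uu_i-\uu_j$ and $\zz'=\uu_k-\uu_l$ span a totally isotropic plane. Both vectors have entries $\pm2$ on $D$ and vanish elsewhere. Hence the supports of $\zz+\zz'$ and $\zz-\zz'$ partition $D$. This gives $|D|\ge N-1$, whereas $|D|\le N-2$.
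\end{proof}

\subsection{Two bounds that are linear in the rank}

The rank of $U$ may be much larger than $p$. Nevertheless, the rows are close to a space of dimension $O(p)$.

\begin{lemma}\label{lem:approx}
Let $U$ have at most $p$ negative eigenvalues, where $p\ge1$, and let $\varepsilon>0$. There is a subspace $L\subseteq\mathbb R^Y$ of dimension at most $9p/\varepsilon$ such that $\sum_i\operatorname{dist}(\uu_i,L)^2\le\varepsilon N^2$.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda$ of $U$ satisfy $\sum\lambda=N$ and $\sum\lambda^2=N^2$. By Cauchy--Schwarz, the negative ones have sum at least $-\sqrt p\,N$. Hence $\sum|\lambda|\le3\sqrt p\,N$. Let $L$ be spanned by the eigenvectors with $|\lambda|>\theta$, where $\theta=\varepsilon N/(3\sqrt p)$. Then $\dim L\le9p/\varepsilon$, and the sum of squared distances is $\sum_{|\lambda|\le\theta}\lambda^2\le\theta\sum|\lambda|\le\varepsilon N^2$.
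\end{proof}

We also need a Ramsey-type bound that is linear in $q$.

\begin{lemma}\label{lem:ramsey}
Let $U$ have type $(p,q)$ and let $Z\subseteq Y$. If every $Q\subseteq Z$ with $U[Q]=J$ has at most $t$ elements, then $|Z|\le(q+2)(2p+2)^t$.
\end{lemma}

\begin{proof}
Let $V_Z$ be the span of the vectors $\uu_i-\uu_j$ with $i,j\in Z$. We prove by induction on $b$, for all $t$, that $|Z|\le(q+2)(2b+2)^t$ whenever the form has negative index at most $b$ on $V_Z$. The lemma is the case $b=p$.

Suppose first that rows $i$ and $j$ of $U[Z]$ are equal whenever $u_{ij}=1$. Then $u_{ij}=1$ is an equivalence relation on $Z$, with classes of size at most $t$. If there are $l$ classes, a transversal gives the matrix $2I_l-J_l$, which has at least $l-1$ positive eigenvalues. So $l\le q+2$ and $|Z|\le(q+2)t$, which suffices.

Otherwise there are $i,j,k\in Z$ such that $u_{ij}=1$ and $\zz=\uu_i-\uu_j$ has $z_k\ne0$. The vector $\zz\in V_Z$ is isotropic, and $\langle\zz,\uu_k-\uu_i\rangle=z_k\ne0$. Hence $b\ge1$, and $V_Z\cap\zz^\perp$ has negative index at most $b-1$. Partition $Z$ into $Z_0$, $Z_2$ and $Z_{-2}$ according to the value of $\zz$. The differences within each part lie in $V_Z\cap\zz^\perp$. Moreover, an all-ones principal submatrix on a subset of $Z_2$ extends by $i$, and one on a subset of $Z_{-2}$ extends by $j$. By induction,
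\[
|Z|\le(q+2)\bigl((2b)^t+2(2b)^{t-1}\bigr)\le(q+2)(2b+2)^t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
Let $U$ be spread of type $(p,q)$, where $p\ge1$, and put $h=\lceil\sqrt p\,\rceil$. Then
\[
N\le2h\,3^{36h}(2p+2)^{16h}(q+2).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:approx} with $\varepsilon=1/4$. At least $N/2$ rows have a projection onto $L$ of squared length at least $N/2$. Write $L$ as a Euclidean orthogonal sum of at most $h$ subspaces of dimension at most $36h$. Each of these rows has a projection of squared length at least $N/(2h)$ onto one of the summands.

In each summand, choose a maximal set of unit vectors at pairwise distances greater than one. By comparing volumes, it has at most $3^{36h}$ members. Every unit vector of the summand has product at least $1/2$ with one of them. Consequently there are a unit vector $\mathbf e$ and a set $Z\subseteq Y$ with
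\[
|Z|\ge\frac{N}{2h\,3^{36h}}\qquad\text{and}\qquad\uu_i\cdot\mathbf e\ge\sqrt{\frac N{8h}}\quad\text{for }i\in Z.
\]
If $Q\subseteq Z$ has $t$ elements and $U[Q]=J$, then Lemma~\ref{lem:spread}(i) gives
\[
\frac{t^2N}{8h}\le\sum_{i,j\in Q}\uu_i\cdot\uu_j\le tN+t(t-1)\le2tN.
\]
Thus $t\le16h$, and Lemma~\ref{lem:ramsey} completes the proof.
\end{proof}

When $p$ is bounded, we need the coefficient of $q$ to be less than two.

\begin{lemma}\label{lem:fixed}
For each $p\ge1$ there is a constant $c(p)$ such that every spread matrix $U$ with at most $p$ negative eigenvalues satisfies $N\le\frac54\rank U+c(p)$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$, so that $N/8<(N-1)/2$. Apply Lemma~\ref{lem:approx} with $\varepsilon=1/500$. The set $Z$ of indices $i$ with $\operatorname{dist}(\uu_i,L)\le\sqrt N/10$ has size at least $4N/5$. The ball of radius $\sqrt N$ in $L$ can be partitioned into $g$ sets of diameter at most $3\sqrt N/10$, where $g$ depends only on $p$. Projecting the rows onto $L$, we obtain a partition $Z=Z_1\cup\dots\cup Z_g$ in which two rows from one part are at distance at most $\sqrt N/2$. Such rows differ in at most $N/16$ coordinates. By Lemma~\ref{lem:spread}(i), $U[Z_\alpha]=2I-J$ for every $\alpha$.

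Consider the block $H$ of $U$ with rows in $Z_\alpha$ and columns in $Z_\beta$, where $\alpha\ne\beta$. Suppose that $i,j\in Z_\alpha$ and $k,l\in Z_\beta$ satisfy $u_{ik}=u_{jl}=1$ and $u_{il}=u_{jk}=-1$. Switching $j$ and $l$ turns $U[\{i,j,k,l\}]$ into $J$. By Lemmas~\ref{lem:basic}(ii) and~\ref{lem:spread}(ii), the vector
\[
(\uu_i-\uu_j)-(\uu_k-\uu_l)
\]
is isotropic and nonzero. It has at most $N/8$ nonzero coordinates, a contradiction. Therefore the sets of positions of the ones in the rows of $H$ form a chain under inclusion.

We claim that $H$ has at most $12(p+1)$ distinct rows. If not, choosing a column from each of $12(p+1)$ successive differences in the chain gives a square submatrix $H'$ of that order with $h'_{ij}=1$ for $i\le j$ and $h'_{ij}=-1$ for $i>j$. Divide its rows, and likewise its columns, into $p+1$ consecutive groups of twelve. For $1\le t\le p+1$, define $\mathbf x_t\in\mathbb R^Y$ by placing
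\[
\mathbf a=(\one_3,\one_3,-\one_3,-\one_3)\qquad\text{and}\qquad\mathbf b=(\one_3,-\one_3,-\one_3,\one_3)
\]
on the $t$th row group and the $t$th column group, respectively, and zeros elsewhere. Both $\mathbf a$ and $\mathbf b$ have sum zero, and $U$ is constant between any two groups with different numbers. Hence $\mathbf x_t^\top U\mathbf x_{t'}=0$ for $t\ne t'$. Also $\mathbf a\cdot\mathbf b=0$ and $\sum_{i<j}(a_ib_j-a_jb_i)=-36$, so
\[
\mathbf x_t^\top U\mathbf x_t=24+24-72<0.
\]
This gives $p+1$ negative eigenvalues, and the claim follows.

Each of the $g^2$ blocks of $U[Z]-2I$ thus has rank at most $12(p+1)$. We conclude that
\[
\tfrac45N\le|Z|\le\rank U[Z]+\rank(U[Z]-2I)\le\rank U+12(p+1)g^2.\qedhere
\]
\end{proof}

\subsection{Two negative eigenvalues}

We use the following theorem of Frankl and F\"uredi \cite{FF}. Suppose that every four vertices of a $3$-uniform hypergraph span zero or two edges. Then one of two descriptions applies.
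\begin{itemize}
\item The hypergraph is a blow-up of the $2$-$(6,3,2)$ design. That is, its vertices are divided into six possibly empty classes, and its edges are the triples meeting three classes that form a block of the design.
\item The vertices are points of a circle, no two antipodal, and the edges are the triples whose triangle contains the centre.
\end{itemize}

\begin{lemma}\label{lem:two}
If $U$ is spread of type $(2,q)$, then $N\le q+6$. In particular, $N\le m(2,q)$ for $q\ge4$.
\end{lemma}

\begin{proof}
Put $M=2I-U$. As $\rank U\le q+3$, it suffices to show that $2$ has multiplicity at most three as an eigenvalue of $M$. Call a triple $\{i,j,k\}$ an edge if $M_{ij}M_{jk}M_{ik}=-1$, or equivalently $u_{ij}u_{jk}u_{ik}=1$. Normalization shows that the edges determine $M$ up to switching. Four indices span an even number of edges. If they span four, their submatrix of $U$ can be switched to $J$, contrary to Lemma~\ref{lem:spread}(ii). So the theorem of Frankl and F\"uredi applies.

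\medskip\noindent\textit{Case} 1: The hypergraph is a blow-up of the design. The design is the regular two-graph on six points: its blocks are the triples with product $-1$ in a symmetric matrix $S_6$ with zero diagonal, other entries $\pm1$, and $S_6^2=5I$. Up to switching, $M$ arises from a principal submatrix of $I+S_6$ by repeating indices. Since $I+S_6$ has three positive eigenvalues, $M$ has at most three.

\medskip\noindent\textit{Case} 2: The vertices are points of a circle. Let their arguments be $2\theta_j$, where $0<\theta_j<\pi$. The $\theta_j$ are distinct modulo $\pi/2$, and we may assume that none equals $\pi/2$. Up to switching, $M_{jk}=\sgn\cos(\theta_j-\theta_k)$, since this matrix has the required edges. Suppose that $M\mathbf x=2\mathbf x$ and put
\[
F(\theta)=\sum_kx_k\sgn\cos(\theta-\theta_k).
\]
As $\theta$ increases from $0$ to $\pi/2$, the pair $(F(\theta),F(\theta+\pi/2))$ changes only when one of the two arguments passes some $\theta_j$. At that moment the corresponding coordinate is continuous and equals $2x_j$, while the other coordinate jumps by $\pm2x_j$. Thus $F(0)=F(\pi/2)=0$ forces all the $x_j$ to vanish in turn. The multiplicity is therefore at most two.
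\end{proof}

\subsection{A fourth moment over $\mathbb F_2$}

We recall the binary space of \cite[Section 3.1]{G}. Let $U$ be reduced of type $(p,q)$, and let $\mathbf b_i$ be row $i$ of $(J-U)/2$, read in $\mathbb F_2^Y$. Write $[\mathbf x]$ for the class of $\mathbf x$ modulo $\one$. Let $\mathcal V$ be the span of the classes $[\mathbf b_i+\mathbf b_j]$, and let $s$ be its dimension. For $X=[\mathbf x]\in\mathcal V$, put
\[
f(X)=\Bigl|\sum_i(-1)^{x_i}\Bigr|,\qquad\mu(X)=\bigl|\{(i,j)\in Y^2:[\mathbf b_i+\mathbf b_j]=X\}\bigr|.
\]
By \cite[Lemmas 6 and 7]{G}, the number $s$ is even, $s\le\rank U-1\le p+q$, and
\begin{equation}\label{eq:trace}
\mu(0)=f(0)=N,\qquad\tr(U^4)=\sum_{X\in\mathcal V}\mu(X)f(X)^2.
\end{equation}
Since $U$ is symmetric, the functional $[\mathbf x]\mapsto x_i+x_j+x_k+x_l$ vanishes on $\mathcal V$ exactly when $[\mathbf b_i+\mathbf b_j]=[\mathbf b_k+\mathbf b_l]$. Expanding $f(X)^4$ and summing over $X$ therefore gives
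\begin{equation}\label{eq:energy}
\sum_{X\in\mathcal V}f(X)^4=2^s\sum_{X\in\mathcal V}\mu(X)^2.
\end{equation}

\begin{lemma}\label{lem:fourier}
If $U$ is spread of type $(p,q)$, where $p\ge3$ and $2\le q-p\le7$, then $N\le m(p,q)$.
\end{lemma}

\begin{proof}
We first bound $\tr(U^4)$ from above. For $i\ne j$, the class $[\mathbf b_i+\mathbf b_j]$ determines the partition $\{D_{ij},Y\setminus D_{ij}\}$. By Lemma~\ref{lem:spread}(iii), $\mu(X)\in\{0,2,4\}$ for $X\ne0$. If $\mu(X)=4$, then both parts are of the form $D_{ij}$, so $f(X)\le1$ by Lemma~\ref{lem:spread}(i). Let $\gamma N^2$ be the sum of $\mu(X)$ over the nonzero $X$ with $\mu(X)=4$. The corresponding sum for $\mu(X)=2$ is at most $(1-\gamma)N^2$, and so $\sum_X\mu(X)^2\le(3+2\gamma)N^2$. By Cauchy--Schwarz and \eqref{eq:energy},
\[
\Bigl(\sum_{X\ne0,\ \mu(X)=2}2f(X)^2\Bigr)^2\le(1-\gamma)N^2\cdot2^{s+1}(3+2\gamma)N^2\le6\cdot2^sN^4.
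\]
Now \eqref{eq:trace} yields
\begin{equation}\label{eq:upper}
\tr(U^4)\le N^3+N^2+\tfrac52\,2^{s/2}N^2.
\end{equation}

For a lower bound, let $c>0$ and consider
\[
x^4-3c^2x^2+2c^3x=x(x-c)^2(x+2c)=(x^2-2c^2)^2+c^2(x+c)^2-5c^4.
\]
This polynomial is nonnegative for $x\ge0$ and is always at least $-5c^4$. Sum it over the eigenvalues of $U/N$, taking $c^2=3/(10p)$. Since $2c^3<1/10$, we get
\begin{equation}\label{eq:lower}
\frac{\tr(U^4)}{N^4}\ge3c^2-5pc^4-\frac{2c^3}N\ge\frac9{20p}-\frac1{10N}.
\end{equation}

Put $\sigma=q-p$ and suppose that $N\ge m(p,q)+1$. Then $N\ge23$, and \eqref{eq:upper} and \eqref{eq:lower} give
\begin{equation}\label{eq:numbers}
N\Bigl(\frac{9N}{20p}-\frac54\Bigr)\le\frac52\,2^{p+\lfloor\sigma/2\rfloor}.
\end{equation}
The left side increases with $N$ once it is positive. So it is enough to refute \eqref{eq:numbers} for $\sigma\in\{2,4,6\}$ and $N=(\sigma+4)2^{p-1}-1$. For $p=3$ we have $N=23,31,39$. The left sides are $50.6$, $105.4$ and $179.4$, while the right sides are $40$, $80$ and $160$. When $p$ increases by one, $N$ becomes $2N+1$ and $N/p$ increases. Hence the left side more than doubles, while the right side doubles.
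\end{proof}

\section{Extremal matrices and proofs of Theorems~\ref{thm:seidel} and~\ref{thm:main}}\label{sec:extremal}

\subsection{Reduction to spread matrices}

The decomposition in the next proof follows \cite[Lemmas 11 and 12]{G}. The induction step for a given value of $q-p$ also involves smaller values, for which the exact bound may be unavailable. For this reason we allow a general weight $\varphi(x)$ in place of $x+4$.

\begin{lemma}\label{lem:reduction}
Let $2\le p\le q$ and $\sigma=q-p$. Let $\varphi$ be a real function with $\varphi(x)\ge x+4$ and $\varphi(x+1)\ge\varphi(x)+\frac23$ for all integers $x\ge0$. Assume that, whenever $1\le p'<p$ and $0\le x\le\sigma$, every reduced shifted Seidel matrix of type $(p',p'+x)$ has order at most $2^{p'-1}\varphi(x)-1$. Put $B=2^{p-2}\varphi(\sigma)-1$.

Let $U$ be reduced of type $(p,q)$ and order $N\ge2B+1$, and suppose that $U$ is not spread. Then $N=2B+1$, and one of the following holds.
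\begin{enumerate}
\item $U$ is switching equivalent to $\Phi(P)$, where $P$ is reduced of type $(p-1,q-1)$ and order $B$.
\item $p\ge3$, and some reduced matrix of type $(p-1,q-1)$ and order $B$ has a set $D_{ij}$ of size $B-2$.
\item $p=2$ and $\sigma\in\{7,8\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\delta_*(U)$. Suppose that a nonzero isotropic vector has fewer than $d$ nonzero coordinates. Its zero set gives a reduced matrix of type $(p-1,q-1)$, by Lemma~\ref{lem:basic}(i). So it has at least $N-B\ge(N+1)/2$ nonzero coordinates. Since $U$ is not spread, it follows that $d<(N-1)/2$. It follows in turn that every nonzero isotropic vector has at least $d$ nonzero coordinates.

Choose $D=D_{ij}$ of size $d$, put $R=Y\setminus D$, and normalize at $i$. Then $\zz=\uu_i-\uu_j$ equals two on $D$ and zero on $R$, and $U[R]$ has type $(p-1,q-1)$. Column $i$ consists of ones, so rows of a principal submatrix containing $i$ agree up to sign only if they are equal.

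Suppose that distinct rows $v$ and $w$ of $U[R]$ are equal. Both $\zz$ and $\uu_v-\uu_w$ vanish on $R$, which contains $i,j,v,w$. Hence they span a totally isotropic space. If they were independent, a nonzero combination of them would be supported on a proper subset of $D$, which is impossible. Thus $\uu_v-\uu_w=\pm\zz$. One of the two rows is therefore identically $1$ on $D$ and the other is identically $-1$. In particular, no three rows of $U[R]$ are equal.

From each pair of equal rows of $U[R]$, put the index whose row is $1$ on $D$ into a set $S$, and its partner into $S'$. Let $T$ be the rest of $R$. Then $i\in S$ and $j\in S'$. As $U[S\cup T]$ is reduced, $|S|+|T|\le B$. Together with $N=2|S|+|T|+d$, this gives
\begin{equation}\label{eq:count}
2B+1\le N\le B+|S|+d\qquad\text{and}\qquad|T|\le d-1.
\end{equation}
If $d=1$, then $T$ is empty and $U=\Phi(U[S])$ up to a permutation, with $|S|=B$. This is outcome (i). Assume from now on that $d\ge2$. Since $B+|S|\ge|R|>B+1$, we also have $|S|\ge2$.

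Two rows indexed by $S$ that agree on $S$ also agree on $S'$ and on $D$. They can differ only on $T$, and $|T|<d$. Hence $U[S]$ is reduced. Two rows indexed by $D$ always agree on $S\cup S'$, so by the same argument they cannot agree on $D$. They differ from rows $i$ and $j$ in column $j$, and rows $i$ and $j$ differ on $D$. Hence $U[D\cup\{i,j\}]$ is reduced too.

Let $G$ be the graph of $U$ at $i$, and let $G_1$ and $G_2$ be its subgraphs induced on $S\setminus\{i\}$ and $D\cup\{j\}$. Both are reduced, and no edge joins them, so their inertia indices add. Their orders $n_1=|S|-1$ and $n_2=d+1$ satisfy $n_1\ge2$ and $n_2\ge3$. By \eqref{eq:count},
\begin{equation}\label{eq:sum}
B+1\le N-B\le n_1+n_2.
\end{equation}

\medskip\noindent\textit{Case} 1: Neither graph is complete. By Lemma~\ref{lem:basic}(iii), $p\ge4$ and both graphs have type $(p-2,q-2)$. Thus $n_1+2$ and $n_2+2$ are at most $2^{p-3}\varphi(\sigma)=(B+1)/2$. This contradicts \eqref{eq:sum}.

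\medskip\noindent\textit{Case} 2: Exactly one graph is complete. Let it be $K_{c+2}$, where $c\ge0$, and let $n'$ be the order of the other graph $G'$. Then $G'$ has type $(p-1,q-1-c)$, and $p\ge3$ by Lemma~\ref{lem:basic}(iii). If $c\le\sigma$, then
\[
n'+2\le2^{p-2}\varphi(\sigma-c)\le B+1-\tfrac43c.
\]
If $c>\sigma$, then $4\le\rank G'\le2p-2-(c-\sigma)$. Since $m(r)\ge m(r-1)+2$ for $r\ge4$, Theorem~\ref{thm:rank} gives
\[
n'+2\le2^p-2(c-\sigma)\le2^{p-2}\varphi(0)-2(c-\sigma)\le B+1-\tfrac43c.
\]
In both situations, $n_1+n_2\le B+1-c/3$. By \eqref{eq:sum}, $c=0$ and $N=2B+1$. As $n_2\ge3$, we have $G_1=K_2$ and $n_2=B-1$. The matrix $U[D\cup\{i,j\}]$ now gives outcome (ii).

\medskip\noindent\textit{Case} 3: Both graphs are complete. Counting negative eigenvalues, we find
\[
2^{p-2}(\sigma+4)\le B+1\le n_1+n_2\le q+2=\sigma+p+2.
\]
This forces $p=2$ and equality throughout. Hence $N=2B+1$ and $|T|=d-1\ge1$.

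The graph induced on $(S\setminus\{i\})\cup T$ is reduced of type $(1,q-1)$, so it is complete. Each $v\in T$ is thus adjacent to all of $G_1$. It is not adjacent to $j$, so its neighbours in $G_2$ form a set $X_v\subseteq D$. The matrix $A(G_1)\oplus A(G_2)$ is nonsingular of order $q+2\ge\rank G$, so its Schur complement in $A(G)$ vanishes. Using $(J_l-I_l)^{-1}=J_l/(l-1)-I_l$, we obtain
\begin{equation}\label{eq:schur}
A(G)_{vw}=\frac{n_1}{n_1-1}+\frac{|X_v||X_w|}d-|X_v\cap X_w|\qquad\text{for }v,w\in T.
\end{equation}
Taking $v=w$ and $x=|X_v|$ shows that $0<x<d$ and
\[
\frac1{n_1}+\frac1x+\frac1{d-x}=1.
\]
So $(n_1,x,d-x)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Correspondingly, $\sigma=n_1+d-3$ equals $6$, $7$ or $8$.

In the first case $d=6$ and $|T|=5$. By \eqref{eq:schur}, the sets $X_v$ are five triples in a six-element set, any two of which share exactly two elements. But such triples either contain a common pair or lie in a common four-element set, so there are at most four of them. Hence outcome (iii) holds.
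\end{proof}

\subsection{Completing the proofs}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:seidel}]
Put $\sigma=q-p$. The cases $p=1$ and $\sigma\le1$ have already been settled.

\medskip\noindent\textit{General bound}. Since $q+2\le p(\sigma+4)$, Lemma~\ref{lem:large} bounds the order of a spread matrix by $(\sigma+4)2^{o(p)}$, uniformly in $\sigma$. So there is an absolute constant $p_0$ such that, for $p\ge p_0$, every spread matrix of type $(p,q)$ has order at most $m(p,q)$. For $2\le p<p_0$, Lemma~\ref{lem:fixed} bounds the order by $\frac54\sigma+c_0$, where $c_0$ is absolute. Choose $\kappa$ with $2\kappa-1>c_0$, and put
\[
\varphi(x)=\max\{x+4,\ \tfrac23x+\kappa\},\qquad C=\max\{3\kappa,p_0\}.
\]
For $p\ge2$ we have $2^{p-1}\varphi(\sigma)\ge\frac43\sigma+2\kappa$. Thus every spread matrix of type $(p,q)$ with $p\ge2$ has order strictly less than $2^{p-1}\varphi(\sigma)-1$. Induction on $p$, using Lemma~\ref{lem:reduction}, now gives
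\[
N\le2^{p-1}\varphi(\sigma)-1
\]
for every reduced matrix of type $(p,q)$. Since $\varphi(\sigma)\le\max\{\sigma+4,C\}$, this proves (i), and also (ii) for $\sigma\ge C$.

\medskip\noindent\textit{Small parameters}. Suppose that $\sigma\le7$ or $p\le2$. We again use induction on $p$, this time with $\varphi(x)=x+4$. We may assume $p\ge2$ and $\sigma\ge2$. By Lemmas~\ref{lem:two} and~\ref{lem:fourier}, a reduced matrix of order at least $m(p,q)+1$ is not spread. Lemma~\ref{lem:reduction} then shows that its order is exactly $m(p,q)+1$. This completes (ii).

\medskip\noindent\textit{Equality}. Assume the hypotheses of (iii), with $p\ge2$, $\sigma\ge2$ and $N=m(p,q)+1$. We use induction on $p$ with $\sigma$ fixed. As shown above, $U$ is not spread, and Lemma~\ref{lem:reduction} applies with $B=m(p-1,q-1)+1$. Its third outcome is excluded by hypothesis. By induction, every reduced matrix of type $(p-1,q-1)$ and order $B$ is switching equivalent to $E_{p-1,q-1}$. Lemma~\ref{lem:phi}(ii) therefore excludes the second outcome. So the first outcome holds, and $U$ is switching equivalent to $E_{p,q}$ by Lemma~\ref{lem:phi}(i). The converse was noted after Lemma~\ref{lem:phi}.
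\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Applying Theorem~\ref{thm:seidel} to $U(\widehat G)$ gives (i) and (ii). It also identifies the extremal graphs in (iii) as the graphs of $E_{p,q}$ at its indices. For $p=1$, the only such graph is $K_{q+1}$. For $p\ge2$, Lemma~\ref{lem:phi}(iii) shows that they are the graphs $F^{\rm a}$ and $F^{\rm c}$ with $F$ extremal of type $(p-1,q-1)$. It also shows that $F^{\rm c}$ does not depend on the choice of $F$.

The graph $F^{\rm c}$ is regular. The graph $F^{\rm a}$ has exactly one vertex of degree one. Removing this vertex and its neighbour, and then merging vertices with equal neighbourhoods, returns $F$. So the number of isomorphism classes grows by one at each step, and it equals $p$.
\end{proof}

We can now justify the remark after Conjecture~\ref{conj}. Let $G$ be a counterexample with $p$ minimal. Lemma~\ref{lem:reduction} with $\varphi(x)=x+4$ shows that $U(\widehat G)$ is spread, so $p<p_0\le C$. By Theorem~\ref{thm:main}(ii), also $q-p<C$.

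\subsection{Two exceptional extremal graphs}\label{sec:sporadic}

Let $(l,d)$ be $(4,6)$ or $(6,5)$, so that $l/(l-1)+4/d=2$. Start with disjoint cliques on $\{a_1,\dots,a_l\}$ and $\{j,w_0,\dots,w_{d-1}\}$. Add a clique $\{t_1,\dots,t_{d-1}\}$, and join $t_h$ to $w_0$, to $w_h$ and to every $a_k$. Equation~\eqref{eq:schur} holds with $n_1=l$, so this does not increase the rank.

Next add vertices $a'_1,\dots,a'_l$ one at a time, the row and column of $a'_k$ being the sums of those of $a_k$ and $j$. This produces a graph, since $a_k$ and $j$ are nonadjacent and have no common neighbour. The rank is again unchanged.

Inspecting the nonadjacent pairs shows that the resulting graph is reduced. It has type $(2,l+d-1)$ and order $2l+2d=m(2,l+d-1)$. It is not regular and has no vertex of degree one, so it is neither of the form $F^{\rm a}$ nor of the form $F^{\rm c}$. We obtain exceptional extremal graphs of orders $20$ and $22$, with $q-p=7$ and $q-p=8$, respectively.

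\section{Rank-one perturbations and proof of Theorem~\ref{thm:corank}}\label{sec:corank}

We follow the case distinction of \cite[Section 5.2]{G}. The next lemma takes the place of the result on odd extensions used there.

\begin{lemma}\label{lem:extension}
The row space of $E_{p,q}$ contains no $\pm1$ vector $\mathbf y$ with $\langle\mathbf y,\mathbf y\rangle=-1$.
\end{lemma}

\begin{proof}
For $p=1$, put $l=q+2\ge3$. The inverse of $2I_l-J_l$ is $\frac12(I_l-J_l/(l-2))$. So $\langle\mathbf y,\mathbf y\rangle=-1$ would give $(\one\cdot\mathbf y)^2=l^2-4$, which is not a square.

For $p\ge2$, put $P=E_{p-1,q-1}$. In the notation of \eqref{eq:form}, a vector in the row space of $\Phi(P)$ has the form $\mathbf y=(\mathbf v+c\one,\mathbf v-c\one,e+c)$, where $\mathbf v=P(\mathbf a+\mathbf b)$. It satisfies
\[
\langle\mathbf y,\mathbf y\rangle=\langle\mathbf v,\mathbf v\rangle+2ce+c^2,
\]
with $\langle\mathbf v,\mathbf v\rangle$ computed for $P$. Suppose that the entries of $\mathbf y$ are $\pm1$. If $c=0$, then $\mathbf v$ is a $\pm1$ vector and induction applies. Otherwise $\mathbf v=0$, $c=\pm1$ and $e\in\{0,-2c\}$, so $\langle\mathbf y,\mathbf y\rangle\in\{1,-3\}$.
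\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:corank}]
Put $U=U(\overline G)$. Then $U+J=2(A(G)+I)$, and the rows of $U$ are distinct.

\medskip\noindent\textit{Case} 1: Two rows of $U$ are opposite. Then two columns are opposite, so $\one$ is not in the row space of $U$. Hence $U+J$ has one more positive eigenvalue than $U$ and equally many negative ones. Thus $U$ has type $(p-1,q-1)$. Deleting one index from each opposite pair leaves a reduced matrix. By Theorem~\ref{thm:seidel}(ii),
\[
N\le2\bigl(m(p-1,q-1)+1\bigr)=m(p,q).
\]
The same computation shows that $U=\left(\begin{smallmatrix}P&-P\\-P&P\end{smallmatrix}\right)$ with $P=E_{p-1,q-1}$ gives a graph attaining this bound.

\medskip\noindent\textit{Case} 2: $U$ is reduced. The matrix
\[
U'=\begin{pmatrix}U&\one\\\one^\top&-1\end{pmatrix}
\]
is congruent to $(U+J)\oplus(-1)$. So it has at most $q+1$ positive and at most $p$ negative eigenvalues, and $U$ has type $(p,q)$. Suppose that $N>m(p,q)$. By Theorem~\ref{thm:seidel}, $U$ is switching equivalent to $E_{p,q}$, and so $\rank U=p+q+1=\rank U'$. This means that $\one$ lies in the row space of $U$ and $\langle\one,\one\rangle=-1$. After switching, this contradicts Lemma~\ref{lem:extension}.
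\end{proof}

\end{document}
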